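\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\,\mathrm{d}}

\title[Optimal Lorentz and Besov exponents]{The optimal Lorentz and Besov exponents in Gagliardo--Nirenberg estimates with an integrable gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the Lorentz exponents for which fractional difference quotients can be estimated by interpolation between $\|\nabla u\|_{L^1}$ and an arbitrary Besov semi-norm. We solve the same problem in the Besov scale; in particular, the inequality of Cohen, Dahmen, Daubechies and DeVore extends to non-diagonal Besov spaces.
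\end{abstract}
\maketitle

\section{Introduction}

Given $s_1\in\R$, $1<p_1\le\infty$ and $0<\theta<1$, define $s$ and $p$ by
\begin{equation}\label{sp}
s=\theta s_1+(1-\theta),\qquad \frac1p=\frac{\theta}{p_1}+(1-\theta).
\end{equation}
Brezis, Van Schaftingen and Yung \cite[Theorem 5]{BVY2} proved that if $p_1<\infty$ and $1/p_1\le s_1<1$, then
\begin{equation}\label{bvy}
\biggl[\frac{u(x)-u(y)}{|x-y|^{\frac Np+s}}\biggr]_{L^{p,\frac{p_1}\theta}(\R^N\times\R^N)}
\le C|u|_{W^{s_1,p_1}}^\theta\|\nabla u\|_{L^1}^{1-\theta},\qquad\forall u\in C_c^\infty(\R^N).
\end{equation}
The estimate with $L^p$ on the left is false in this range \cite{BM}, whereas it is true when $0<s_1<1/p_1$, by a theorem of Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}.

Estimate \eqref{bvy} belongs to a family indexed by $\gamma\in\R$. Put $\Delta_hu(x)=u(x+h)-u(x)$ and
\[
Q_\gamma u(x,h)=\frac{|\Delta_hu(x)|}{|h|^{s+\frac\gamma p}},\qquad \dif\nu_\gamma=|h|^{\gamma-N}\dif x\dif h .
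\]
For $0<r\le\infty$, let $[f]_{L^{p,r}(\nu_\gamma)}$ be the quasi-norm of $\lambda\mapsto\lambda\,\nu_\gamma(\{|f|>\lambda\})^{1/p}$ in $L^r((0,\infty),\dif\lambda/\lambda)$. Then \eqref{bvy} is the case $\gamma=N$, $q=p_1$, $r=p_1/\theta$ of
\begin{equation}\label{L}
[Q_\gamma u]_{L^{p,r}(\nu_\gamma)}\le C|u|_{B^{s_1}_{p_1,q}}^\theta\|\nabla u\|_{L^1}^{1-\theta},\qquad\forall u\in C_c^\infty(\R^N).
\end{equation}
Here $|u|_{B^{s_1}_{p_1,q}}$ is the homogeneous Besov semi-norm (see Section \ref{s2}), which decreases as $q$ increases. Brezis, Seeger, Van Schaftingen and Yung \cite[Section 5]{BSVY2} extended \eqref{bvy}, still with $q=p_1$, to $\gamma\notin[-1,0]$. Both proofs rest on the weak-type bound
\begin{equation}\label{weak}
\bigl[\,|h|^{-1-\gamma}\Delta_hu\,\bigr]_{L^{1,\infty}(\nu_\gamma)}\le C\|\nabla u\|_{L^1},
\end{equation}
which holds exactly when $\gamma\notin[-1,0]$; see \cite{BVY1,BSVY1}.

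Our main result decides \eqref{L} for every value of the parameters.

\begin{theorem}\label{t1}
Let $N\ge1$, $s_1\in\R$, $1<p_1\le\infty$, $0<q,r\le\infty$, $0<\theta<1$ and $\gamma\in\R$. Define $s$ and $p$ by \eqref{sp}, assume that $0<s<1$, and set
\[
\gamma_*=-\frac{(1-s)p}{p-1},\qquad
\frac1{r_*}=\begin{cases}\theta/q+(1-\theta)&\text{if }s_1<1/p_1,\\ \theta/q&\text{if }s_1\ge1/p_1.\end{cases}
\]
\begin{enumerate}
\item[(i)] If $\gamma\ne\gamma_*$ (in particular if $\gamma=N$), then \eqref{L} holds if and only if $r\ge r_*$.
\item[(ii)] If $\gamma=\gamma_*$, then \eqref{L} holds for every $r$ when $r_*<p$, and for no $r$ when $r_*>p$. When $r_*=p$, it holds if and only if $s_1<1/p_1$ or $r\ge p$.
\end{enumerate}
Moreover, when $s_1\ge1/p_1$, each valid estimate remains valid with the weaker semi-norm $|u|_{B^1_{1,\infty}}$ in place of $\|\nabla u\|_{L^1}$.
\end{theorem}

The last assertion strengthens \eqref{bvy} itself, although we do not track the dependence of the constant on $s_1$. We point out three further consequences.
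\begin{itemize}
\item Estimate \eqref{bvy} persists on the interval $-1\le\gamma\le0$, where \eqref{weak} is false, except at the single point $\gamma_*$.
\item The weak $L^p$ version of \eqref{bvy} requires only the semi-norm of $B^{s_1}_{p_1,\infty}$. Likewise, in \cite[Theorem 4]{BVY2} with $p>1$, the space $L^\infty$ can be replaced by $B^0_{\infty,\infty}$.
\item When $s_1<1/p_1$, the same semi-norm $|u|_{B^{s_1}_{p_1,\infty}}$ already yields the finite Lorentz exponent $1/(1-\theta)$.
\end{itemize}

We derive Theorem \ref{t1} from the solution of the corresponding problem in the Besov scale, namely
\begin{equation}\label{B}
|u|_{B^s_{p,r}}\le C|u|_{B^{s_1}_{p_1,q}}^\theta\|\nabla u\|_{L^1}^{1-\theta},\qquad\forall u\in C_c^\infty(\R^N).
\end{equation}
Here no restriction on $s$ is needed.

\begin{theorem}\label{t2}
Let $N\ge1$, $s_1\in\R$, $1<p_1\le\infty$, $0<q,r\le\infty$ and $0<\theta<1$, and define $s$ and $p$ by \eqref{sp}. Then \eqref{B} holds exactly in the following cases:
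\begin{enumerate}
\item[(a)] $s_1<1/p_1$ or $s_1>1$, and $\frac1r\le\frac\theta q+(1-\theta)$;
\item[(b)] $1/p_1\le s_1<1$, and $\frac1r\le\frac\theta q$;
\item[(c)] $s_1=1$, and either $\frac1r<\frac\theta q+\frac{1-\theta}2$ or $q=r=2$.
\end{enumerate}
\end{theorem}

Thus $\dot W^{1,1}$ interpolates like $B^1_{1,1}$ in (a) and like $B^1_{1,\infty}$ in (b). In (c) it interpolates like $B^1_{1,2}$, except that the endpoint is lost when $q\ne2$. The estimate in (b) is just H\"older's inequality. The diagonal case $q=p_1$, $r=p$ of (a) is \cite[Theorem 1.5]{CDDD}. To our knowledge, the sharp estimate (a) for $q\ne p_1$ and the characterization (c) are new. In other directions, weighted versions of the results of \cite{CDDD} appear in \cite{LYYZZ}, and Lorentz norms of $u$ itself are estimated through non-diagonal Besov norms of negative order in \cite{KP}. The spaces defined by the left-hand side of \eqref{L} are studied in \cite{DSSVY}.

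It was observed in \cite[Section 5]{BSVY2} that, for $0<s_1<1/p_1$, the diagonal case of (a) follows from \eqref{weak}. Our approach starts from that observation. In \eqref{weak}, $|\Delta_hu|$ is compared with a power of $|h|$; we allow instead a threshold adapted to $u$ at each scale. The estimates are proved in Sections \ref{s2} and \ref{s3}, and their optimality in Sections \ref{s4} and \ref{s5}.

\section{Proof of the estimates in Theorem \ref{t2}}\label{s2}

Fix a radial Schwartz function $\psi$ such that $\widehat\psi$ is supported in $\{2/3\le|\xi|\le3/2\}$ and $\sum_{j\in\Z}\widehat\psi(2^j\xi)=1$ for $\xi\neq0$. Then $\widehat\psi=1$ on $\{3/4\le|\xi|\le4/3\}$. Let $P_j$ be the convolution with $2^{-jN}\psi(2^{-j}\cdot)$, so that $j$ refers to the \emph{length} $2^j$, and set
\[
|u|_{B^s_{p,r}}=\bigl\|(2^{-js}\|P_ju\|_{L^p})_{j\in\Z}\bigr\|_{\ell^r}.
\]
We use three classical facts about $u\in C_c^\infty(\R^N)$. First, if $m$ is an integer, $0<s<m$, $1<p<\infty$ and $0<r\le\infty$, then
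\begin{equation}\label{diff}
|u|_{B^s_{p,r}}\simeq\Bigl\|\Bigl(2^{-js}\sup_{|h|\le2^j}\|\Delta_h^mu\|_{L^p}\Bigr)_j\Bigr\|_{\ell^r}<\infty,
\end{equation}
and $|u|_{B^s_{p,p}}\simeq|u|_{W^{s,p}}$ if $s<1$ \cite[\S2.5.12, \S5.2.3]{Tr}. Second, Bernstein's inequalities give $\|P_j\nabla u\|_{L^p}\simeq2^{-j}\|P_ju\|_{L^p}$ for $1\le p\le\infty$. Third, the square function $f\mapsto(\sum_j|P_jf|^2)^{1/2}$ maps $L^1$ to $L^{1,\infty}$ \cite[Theorem 6.1.2]{Gr}.

Throughout the paper we write
\[
V=\|\nabla u\|_{L^1},\qquad B=|u|_{B^{s_1}_{p_1,q}},\qquad
\alpha=\frac{s_1-1/p_1}{1-1/p_1}=\frac{s-1/p}{1-1/p},
\]
and we may assume that $u\neq0$ and $B<\infty$. We have
\[
s=\alpha+\frac{1-\alpha}p,\qquad s_1=\alpha+\frac{1-\alpha}{p_1},\qquad \frac1{p'}=\frac\theta{p_1'},\qquad\gamma_*=\alpha-1 .
\]
Cases (a), (b) and (c) correspond to $\alpha\notin[0,1]$, $0\le\alpha<1$ and $\alpha=1$. We denote by $s(\vartheta)$ and $p(\vartheta)$ the exponents \eqref{sp} with $\vartheta$ in place of $\theta$; they all share the same $\alpha$.

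\begin{proof}[Proof of \eqref{B} in case \textup{(b)}]
By H\"older's inequality, $|u|_{B^s_{p,q/\theta}}\le B^\theta|u|_{B^1_{1,\infty}}^{1-\theta}$, and by Bernstein's inequality, $|u|_{B^1_{1,\infty}}\lesssim V$.
\end{proof}

For case (a) we need a version of \eqref{weak} with variable thresholds. As in \cite{BVY1,BSVY1}, it comes from a covering argument on lines. Given an integer $m\ge1$, let
\[
D_j(t)=\sup_{|h|\le2^j}\mathcal L^N(\{|\Delta_h^mu|>t\}),\qquad d_j(\tau)=2^{-j(1-\alpha)}D_j(2^{j\alpha}\tau).
\]

\begin{lemma}\label{cover}
Let $\delta>0$ and let $(t_j)_{j\in\Z}$ be positive numbers. Assume that either $t_{j+1}\le2^{-\delta}t_j$ for all $j$, or $t_{j+1}\ge2^{1+\delta}t_j$ for all $j$. Then
\[
\sum_{j\in\Z}2^{-j}t_jD_j(t_j)\le C(N,m,\delta)\,V.
\]
\end{lemma}

\begin{proof}
The function $\Delta_h^mu$ is a sum of $M=2^{m-1}N$ terms, each of which is, up to sign, a translate of some $\Delta_{\rho e_k}u$ with $0\le\rho\le|h|$. Hence
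\[
D_j(t_j)\le M\sum_{k=1}^N\mathcal L^N\Bigl(\Bigl\{x:\int_0^{2^j}M|\partial_ku(x+ze_k)|\dif z>t_j\Bigr\}\Bigr).
\]
By Fubini's theorem, it suffices to show that for $0\le g\in L^1(\R)$ and every $J$,
\[
\Sigma:=\sum_{|j|\le J}2^{-j}t_j\mathcal L^1(G_j)\le C(\delta)\int_\R g,\qquad\text{where }G_j=\Bigl\{x:\int_x^{x+2^j}g>t_j\Bigr\}.
\]
Run through the indices $|j|\le J$, in increasing order under the first assumption and in decreasing order under the second. At stage $j$, select a maximal family of intervals $[x,x+2^j]$, $x\in G_j$, disjoint from each other and from those selected earlier. If $n_j$ is their number, then $\sum_jn_jt_j\le\int g$. For every $x\in G_j$, the interval $[x,x+2^j]$ meets an interval selected at stage $j$ or earlier. In the first case this gives $\mathcal L^1(G_j)\le2^{j+1}\sum_{i\le j}n_i$, whence
\[
\Sigma\le2\sum_in_i\sum_{j\ge i}t_j\le C(\delta)\sum_in_it_i.
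\]
In the second case it gives $\mathcal L^1(G_j)\le\sum_{i\ge j}2^{i+1}n_i$, whence
\[
\Sigma\le2\sum_i2^in_i\sum_{j\le i}2^{-j}t_j\le C(\delta)\sum_in_it_i.\qedhere
\]
\end{proof}

The thresholds will be built from frequency envelopes, a device borrowed from Tao \cite{Tao}. Given $\varepsilon>0$ and a bounded sequence $b\ge0$, not identically zero, put $\tilde b_j=\sup_i2^{-\varepsilon|i-j|}b_i$. Then, for $0<r\le\infty$,
\begin{equation}\label{env}
b_j\le\tilde b_j,\qquad2^{-\varepsilon}\le\tilde b_{j+1}/\tilde b_j\le2^\varepsilon,\qquad\|\tilde b\|_{\ell^r}\le C(\varepsilon,r)\|b\|_{\ell^r}.
\end{equation}

\begin{proof}[Proof of \eqref{B} in case \textup{(a)} when $s_1>0$ and $p_1<\infty$]
We may take $\frac1r=\frac\theta q+1-\theta$. Fix $m>\max\{s_1,1\}$ and consider the bounded positive sequences
\[
b_j=2^{-js_1}\sup_{|h|\le2^j}\|\Delta_h^mu\|_{L^{p_1}},\qquad c_j=2^{-js}\sup_{|h|\le2^j}\|\Delta_h^mu\|_{L^p}.
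\]
The layer-cake formula and Chebyshev's inequality give
\begin{equation}\label{cheb}
c_j^p\le p\int_0^\infty\tau^{p-1}d_j(\tau)\dif\tau,\qquad d_j(\tau)\le(b_j/\tau)^{p_1}.
\end{equation}
Define
\[
\tau_j=A\bigl(\tilde b_j^{\,p_1}/\tilde c_j^{\,p}\bigr)^{\frac1{p_1-p}},\qquad\text{where }\frac p{p_1-p}A^{p-p_1}=4^{-p},
\]
and where $\varepsilon$ is fixed by $\varepsilon\frac{p_1+p}{p_1-p}=\delta:=\frac12\operatorname{dist}(\alpha,[0,1])$. By \eqref{env}, $2^{-\delta}\le\tau_{j+1}/\tau_j\le2^\delta$. So for every $z>0$, Lemma \ref{cover} applies to $t_j=2^{j\alpha}z\tau_j$ and yields $\sum_jz\tau_jd_j(z\tau_j)\le CV$, with $C$ independent of $z$. Since $p>1$, the numbers
\[
a_j=p\int_0^1z^{p-2}\,z\tau_jd_j(z\tau_j)\dif z\qquad\text{satisfy}\qquad\sum_ja_j\lesssim V.
\]
Splitting the integral in \eqref{cheb} at $\tau_j$, we obtain
\[
c_j^p\le\tau_j^{p-1}a_j+\frac p{p_1-p}b_j^{p_1}\tau_j^{p-p_1}\le\tau_j^{p-1}a_j+4^{-p}\tilde c_j^{\,p}.
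\]
On the set $S=\{j:c_j\ge\tilde c_j/2\}$ the last term can be absorbed, so that $\tilde c_j^{\,p}\lesssim\tau_j^{p-1}a_j$. Since $1-\theta=\frac{p_1-p}{p(p_1-1)}$ and $\theta=\frac{p_1(p-1)}{p(p_1-1)}$, this reads
\begin{equation}\label{fact}
\tilde c_j\lesssim a_j^{1-\theta}\,\tilde b_j^{\,\theta},\qquad\forall j\in S.
\end{equation}

The indices in $S$ control all the others. Indeed, given $j$, choose $i$ with $2^{-\varepsilon|i-j|}c_i\ge\tilde c_j/2$. As $\tilde c_i\le2^{\varepsilon|i-j|}\tilde c_j$, we have $i\in S$. Thus $\tilde c$ is at most twice the envelope of $c\mathbf 1_S$. By \eqref{diff}, \eqref{env}, \eqref{fact} and H\"older's inequality,
\[
|u|_{B^s_{p,r}}\lesssim\|c\mathbf 1_S\|_{\ell^r}\lesssim\|a\|_{\ell^1}^{1-\theta}\|\tilde b\|_{\ell^q}^\theta\lesssim V^{1-\theta}B^\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{B} in case \textup{(a)} in general]
We use a standard absorption argument (compare \cite[Section 2]{Ch}). Normalize $V=1$, and put $\frac1{r(\vartheta)}=\frac\vartheta q+1-\vartheta$ and $X(\vartheta)=|u|_{B^{s(\vartheta)}_{p(\vartheta),r(\vartheta)}}$. Then $X(1)=B$, and $X$ is log-convex by H\"older's inequality. Choose $0<\vartheta_1<\vartheta_2<\theta$ with $s(\vartheta_2)>0$. The case already proved, applied with the endpoint $B^{s(\vartheta_2)}_{p(\vartheta_2),r(\vartheta_2)}$, gives
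\[
X(\vartheta_1)\lesssim X(\vartheta_2)^{\vartheta_1/\vartheta_2}\le\Bigl(X(\vartheta_1)^{\frac{1-\vartheta_2}{1-\vartheta_1}}B^{\frac{\vartheta_2-\vartheta_1}{1-\vartheta_1}}\Bigr)^{\vartheta_1/\vartheta_2}.
\]
Since $X(\vartheta_1)<\infty$ by \eqref{diff}, we get $X(\vartheta_1)\lesssim B^{\vartheta_1}$. Log-convexity on $[\vartheta_1,1]$ then gives $X(\theta)\lesssim B^\theta$.
\end{proof}

\begin{proof}[Proof of \eqref{B} in case \textup{(c)}]
Let $f_j=|P_j\nabla u|$, let $f_j^*$ be its decreasing rearrangement, and put $x_j(v)=vf_j^*(v)$ for $v>0$. The function $F=(\sum_jf_j^2)^{1/2}$ satisfies $\mathcal L^N(\{F>\lambda\})\le C_0V/\lambda$ for all $\lambda>0$. Take $\lambda=2C_0V/v$. Each set $\{f_j\ge f_j^*(v)\}\cap\{F\le\lambda\}$ has measure at least $v/2$, so
\[
\frac v2\sum_jf_j^*(v)^2\le\int_{\{F\le\lambda\}}F^2\le2C_0V\lambda.
\]
Hence $\|x(v)\|_{\ell^2}\lesssim V$. Also $x_j(v)\le v^{1/p_1'}\|f_j\|_{L^{p_1}}$, so that $\|x(v)\|_{\ell^q}\lesssim v^{1/p_1'}B$.

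By assumption (c), there is a small $\delta>0$ such that $\frac1r\le\frac\vartheta q+\frac{1-\vartheta}2$ for both $\vartheta=\theta\pm\delta$. Define $v_k$, $k\in\Z$, by $v_k^{1/p_1'}B=2^kV$. H\"older's inequality gives $\|x(v_k)\|_{\ell^r}\lesssim2^{k\theta-\delta|k|}V$. On the other hand,
\[
\|f_j\|_{L^p}\lesssim\sum_kv_k^{1/p}f_j^*(v_k)=(B/V)^\theta\sum_k2^{-k\theta}x_j(v_k).
\]
We conclude by the triangle inequality for $\|\cdot\|_{\ell^r}^{\min\{1,r\}}$.
\end{proof}

\section{Proof of the estimates in Theorem \ref{t1}}\label{s3}

Put $\kappa=\gamma-\gamma_*$, so that $s+\gamma/p=\alpha+\kappa/p$. Let $\theta_\pm=\theta\pm\delta\in(0,1)$, with $\delta>0$ so small that $s_\pm=s(\theta_\pm)\in(0,1)$. Let $p_\pm$ and $r_\pm$ be the corresponding values of $p$ and $r_*$. Then $p_-<p<p_+$, and $1/p$ and $1/r_*$ are the arithmetic means of $1/p_\pm$ and $1/r_\pm$. By Theorem \ref{t2} and \eqref{diff}, the sequences $c_j^\pm=2^{-js_\pm}\sup_{|h|\le2^j}\|\Delta_hu\|_{L^{p_\pm}}$ satisfy
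\begin{equation}\label{pm}
\bigl(\|c^+\|_{\ell^{r_+}}\|c^-\|_{\ell^{r_-}}\bigr)^{1/2}\lesssim B^\theta V^{1-\theta}.
\end{equation}
In this section $V$ enters only through Theorem \ref{t2}. The last assertion of Theorem \ref{t1} will therefore follow from the proof of case (b).

We record an elementary inequality. Given $a_\pm>0$, let $\sigma=(a_+^{p_+}/a_-^{p_-})^{1/(p_+-p_-)}$ and $\eta=\min_\pm|p-p_\pm|$. Then
\begin{equation}\label{min}
\tau^p\min_\pm\Bigl(\frac{a_\pm}\tau\Bigr)^{p_\pm}\le(a_+a_-)^{p/2}\min\Bigl\{\frac\tau\sigma,\frac\sigma\tau\Bigr\}^\eta,\qquad\forall\tau>0.
\end{equation}
Indeed, the two numbers $(a_\pm/\sigma)^{p_\pm}$ have a common value $w$. The left-hand side equals $\sigma^pw\min_\pm(\tau/\sigma)^{p-p_\pm}$, and $\sigma^pw=(a_+a_-)^{p/2}$.

\begin{proof}[Proof of \eqref{L} when $\gamma\ne\gamma_*$]
Since Lorentz spaces increase with $r$, we may take $r=r_*$. Decompose the domain into the regions $2^{j-1}<|h|\le2^j$. With $m=1$ in the definition of $d_j$ and a suitable constant $C_1$, we find
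\[
\Phi(\lambda):=\lambda^p\nu_\gamma(\{Q_\gamma u>C_1\lambda\})\lesssim\sum_j(2^{j\kappa/p}\lambda)^p\,d_j(2^{j\kappa/p}\lambda).
\]
As in \eqref{cheb}, $d_j(\tau)\le\min_\pm(\tilde c_j^\pm/\tau)^{p_\pm}$. Apply \eqref{min} with $a_\pm=\tilde c_j^\pm$, call $\sigma_j$ the resulting $\sigma$, and put
\[
e_j=(\tilde c_j^+\tilde c_j^-)^{1/2},\qquad y_j=\log_2\sigma_j-j\kappa/p.
\]
As $\kappa\ne0$, by \eqref{env} we can fix $\varepsilon$, independently of $u$, so that $|y_i-y_j|\ge\frac{|\kappa|}{2p}|i-j|$. Then $\sum_j2^{-\eta|y-y_j|/2}$ is bounded uniformly in $y\in\R$, and
\[
\Phi(2^y)\lesssim\sum_je_j^p\,2^{-\eta|y-y_j|}\lesssim\sup_je_j^p\,2^{-\eta|y-y_j|/2}.
\]
It follows that $[Q_\gamma u]_{L^{p,r}(\nu_\gamma)}\lesssim\|e\|_{\ell^r}$. This is immediate if $r=\infty$; otherwise, raise to the power $r/p$, replace the supremum by a sum and integrate in $y$. H\"older's inequality, \eqref{env} and \eqref{pm} complete the proof.
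\end{proof}

\begin{proof}[Proof of \eqref{L} when $\gamma=\gamma_*$]
Now $Q_\gamma u=|\Delta_hu|/|h|^\alpha$, and
\[
\|Q_\gamma u\|_{L^{p(\vartheta)}(\nu_\gamma)}=|u|_{W^{s(\vartheta),p(\vartheta)}}\qquad\text{for }\vartheta\in\{\theta_-,\theta,\theta_+\}.
\]
If $r_*\le p$, Theorem \ref{t2} thus gives \eqref{L} for $r=p$, hence for $r\ge p$.

If $r_*<p$, then $r_\pm\le p_\pm$ for $\delta$ small. If $r_*=p$ and $s_1<1/p_1$, then $q=p_1$ and $r_\pm=p_\pm$. In both situations, \eqref{pm} shows that $a_\pm=\|Q_\gamma u\|_{L^{p_\pm}(\nu_\gamma)}$ satisfy $(a_+a_-)^{1/2}\lesssim B^\theta V^{1-\theta}$. Since $\nu_\gamma(\{Q_\gamma u>\lambda\})\le\min_\pm(a_\pm/\lambda)^{p_\pm}$, inequality \eqref{min} gives \eqref{L} for every $r>0$.
\end{proof}

\section{Optimality of Theorems \ref{t1} and \ref{t2} when $s_1\neq1$}\label{s4}

We first explain how the left-hand sides will be bounded from below when $0<s<1$. Let $\Lambda>0$. Suppose that for $n$ distinct integers $j$ there are numbers $\tau_j>0$ and sets $E_j\subset\R^N\times\{2^{j-1}<|h|\le2^j\}$ such that
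\begin{equation}\label{sets}
|\Delta_hu(x)|\gtrsim\tau_j2^{j\alpha}\ \text{ on }E_j,\qquad\nu_0(E_j)\gtrsim\Lambda2^{j(1-\alpha)}/\tau_j.
\end{equation}
The sets $E_j$ are disjoint, and
\begin{equation}\label{sets2}
Q_\gamma u\gtrsim\tau_j2^{-j\kappa/p}\ \text{ on }E_j,\qquad\nu_\gamma(E_j)\gtrsim\Lambda2^{j\kappa}/\tau_j.
\end{equation}
If moreover $\tau_j\simeq1$, then
\begin{equation}\label{low}
|u|_{B^s_{p,r}}\gtrsim\Lambda^{1/p}n^{1/r},\qquad
[Q_\gamma u]_{L^{p,r}(\nu_\gamma)}\gtrsim\begin{cases}\Lambda^{1/p}n^{1/r}&\text{if }\gamma\ne\gamma_*,\\\Lambda^{1/p}n^{1/p}&\text{if }\gamma=\gamma_*.\end{cases}
\end{equation}
The first bound follows from \eqref{diff}. If $\kappa\ne0$, we have $\lambda^p\nu_\gamma(\{Q_\gamma u>\lambda\})\gtrsim\Lambda$ on $n$ disjoint intervals $c\,2^{-j\kappa/p}(2^{-|\kappa|/p},1)$, where $c>0$ is a constant. If $\kappa=0$, we have $\nu_\gamma(\{Q_\gamma u>c\})\gtrsim n\Lambda$. This proves \eqref{low}.

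\begin{lemma}\label{bumps}
If \eqref{B} holds, then $\frac1r\le\frac\theta q+1-\theta$. If $0<s<1$ and \eqref{L} holds, the same conclusion is true when $\gamma\ne\gamma_*$, and it is true with $p$ in place of $r$ when $\gamma=\gamma_*$.
\end{lemma}

\begin{proof}
Fix $0\ne\varphi\in C_c^\infty(\R^N)$ with enough vanishing moments to have $2^{-is_1}\|P_i\varphi\|_{L^{p_1}}\lesssim2^{-|i|}$ for all $i\in\Z$. Given $n$, take $\Lambda$ so large that there are positive integers $M_j\simeq\Lambda2^{j(1-\alpha-N)}$ for $1\le j\le n$. Let $u$ be the sum, over $1\le j\le n$, of $M_j$ translates of $\varphi_j=2^{j\alpha}\varphi(2^{-j}\cdot)$, with all the supports at mutual distance at least $R$. Then $V\simeq n\Lambda$.

As $R\to\infty$, the quantity $2^{-is_1}\|P_iu\|_{L^{p_1}}$ converges to the $\ell^{p_1}$ norm, in $j$, of
\[
2^{-is_1}M_j^{1/p_1}\|P_i\varphi_j\|_{L^{p_1}}\simeq\Lambda^{1/p_1}2^{-(i-j)s_1}\|P_{i-j}\varphi\|_{L^{p_1}}.
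\]
It is bounded by $C(n,\Lambda)2^{-|i|}$ uniformly in $R$. Hence $B\lesssim\Lambda^{1/p_1}n^{1/q}$ for $R$ large, and
\[
B^\theta V^{1-\theta}\lesssim\Lambda^{1/p}n^{\frac\theta q+1-\theta}.
\]
Choose $i_0$ with $P_{i_0}\varphi\ne0$. The same computation with $(s,p)$, at the indices $i=i_0+1,\dots,i_0+n$, gives $|u|_{B^s_{p,r}}\gtrsim\Lambda^{1/p}n^{1/r}$ for $R$ large, whatever the value of $s$.

Finally, $|\Delta_h\varphi(x)|$ is bounded below by a positive constant on some subset of $\R^N\times\{1/2<|h|\le1\}$ of positive measure. Rescaling and translating this set gives \eqref{sets} with $\tau_j=1$ for $R$ large, hence \eqref{low} if $0<s<1$. It remains to let $n\to\infty$.
\end{proof}

The next examples are of Cantor type, as in \cite{BM,BVY2,BSVY2}. We let the rate of branching vary in order to reach the borderline case of Theorem \ref{t1}(ii).

\begin{lemma}\label{cantor}
Let $1/p_1\le s_1<1$. If \eqref{B} holds, or if \eqref{L} holds with $\gamma\ne\gamma_*$, then $r\ge q/\theta$. If \eqref{L} holds with $\gamma=\gamma_*$, then $q\le\theta p$, and $q=\theta p$ forces $r\ge p$.
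\end{lemma}

\begin{proof}
Here $0\le\alpha<1$. Let $0=k_0,k_1,\dots,k_n$ be integers with $k_i-k_{i-1}\in\{0,1\}$. Start from $\Gamma_0=[0,1]$. To obtain $\Gamma_i$, halve each of the dyadic intervals making up $\Gamma_{i-1}$; keep both halves if $k_i>k_{i-1}$, and only the left half otherwise. Thus $\Gamma_i$ consists of $2^{k_i}$ dyadic intervals of length $2^{-i}$. Place on each interval of $\Gamma_n$ a rescaled copy of a fixed smooth nonnegative bump, with mass $2^{-k_n}$. Let $F$ be the distribution function of the resulting probability measure, which gives mass $2^{-k_i}$ to each interval of $\Gamma_i$. Set
\[
u(x)=F(x_1)\chi(x),\qquad\tau_{-i}=2^{\alpha i-k_i}\quad(0\le i\le n),
\]
where $\chi\in C_c^\infty(\R^N)$ is fixed and equals $1$ on $[-2,2]^N$.

\emph{Upper bounds.} We have $V\lesssim1$, so $\|P_{-i}u\|_{L^1}\lesssim2^{-i}$ and, by H\"older's inequality,
\[
2^{is_1}\|P_{-i}u\|_{L^{p_1}}\lesssim\bigl(2^{\alpha i}\|P_{-i}u\|_{L^\infty}\bigr)^{1/p_1'}.
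\]
For $0\le i\le n$ we have $|\Delta_hu|\lesssim2^{-k_i}(1+2^i|h|)$, because $k_i\le i$. Since $\int\psi=0$, this gives $2^{\alpha i}\|P_{-i}u\|_{L^\infty}\lesssim\tau_{-i}$. For $i>n$, the bound $|\nabla u|\lesssim2^{n-k_n}$ gives $2^{\alpha i}\|P_{-i}u\|_{L^\infty}\lesssim2^{-(1-\alpha)(i-n)}\tau_{-n}$. For $j>0$ we have $2^{-js_1}\|P_ju\|_{L^{p_1}}\lesssim2^{-jN/p_1'}\|u\|_{L^1}$. Since $\tau_0=1$, we conclude that
\begin{equation}\label{up}
B\lesssim\bigl\|(\tau_{-i}^{1/p_1'})_{0\le i\le n}\bigr\|_{\ell^q}.
\end{equation}

\emph{Lower bounds.} Let $0\le i\le n$, $2^{-i-1}<|h|\le2^{-i}$ and $h_1\ge2^{-i-2}$. The function $\Delta_{h_1}F$ has integral $h_1$ and takes values in $[0,2^{1-k_i}]$. It vanishes outside a subset of $[-1,1]$ of measure at most $2^{1+k_i-i}$. It therefore exceeds $2^{-k_i-4}$ on a set of measure at least $2^{k_i-i-4}$. Hence \eqref{sets} holds for $-n\le j\le0$, with $\Lambda=1$.

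\emph{Choice of $k_i$.} With $k_i=\lfloor\alpha i\rfloor$ we have $\tau_j\simeq1$ and $B^\theta V^{1-\theta}\lesssim n^{\theta/q}$. Comparison with \eqref{low} proves all the assertions but the last.

Suppose now that $\gamma=\gamma_*$ and $q=\theta p$, so that $q/p_1'=p-1$. Let $T_l=2^{-(1-\alpha)l}$. Given $K$, let $(l_i)_{0\le i\le n}$ be the nondecreasing sequence that takes each value $l\in\{0,\dots,K-1\}$ exactly $\lceil T_l^{1-p}\rceil$ times. The integers $k_i=\lfloor\alpha i+(1-\alpha)l_i\rfloor$ are admissible, and $\tau_{-i}\simeq T_{l_i}$. By \eqref{up}, $B^\theta\lesssim K^{1/p}$. By \eqref{sets2}, there is $c>0$ such that $\nu_\gamma(\{Q_\gamma u>cT_l\})\gtrsim T_l^{-p}$ for $0\le l<K$. So $[Q_\gamma u]_{L^{p,r}(\nu_\gamma)}\gtrsim K^{1/r}$, and letting $K\to\infty$ gives $r\ge p$.
\end{proof}

Lemmas \ref{bumps} and \ref{cantor} complete the proof of Theorem \ref{t1}, and that of Theorem \ref{t2} when $s_1\ne1$.

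\section{Optimality of Theorem \ref{t2} when $s_1=1$}\label{s5}

We transfer \eqref{B} to martingales by a lacunary substitution, in the manner of Bourgain \cite{Bo}. The torus $\T^n=(\R/2\pi\Z)^n$ carries its probability measure, and $\E$ denotes the mean.

\begin{lemma}\label{transfer}
Assume that \eqref{B} holds with $s_1=1$. Let $g_i(t)=w_i(t_1,\dots,t_{i-1})\cos t_i$, $1\le i\le n$, where the $w_i$ are real trigonometric polynomials. Then, with a constant independent of $n$ and of the $w_i$,
\begin{equation}\label{mart}
\bigl\|(\|g_i\|_{L^p(\T^n)})_i\bigr\|_{\ell^r}\lesssim\bigl\|(\|g_i\|_{L^{p_1}(\T^n)})_i\bigr\|_{\ell^q}^\theta\Bigl\|\sum_ig_i\Bigr\|_{L^1(\T^n)}^{1-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be a large power of $2$, and put $g_i^M(y)=g_i(My,\dots,M^ny)$ and $g=\sum_ig_i^M$. The frequencies of $g_i^M$ have modulus in $[\frac34M^i,\frac43M^i]$. Viewing $g$ as a function of $x_1$, we thus have $P_jg=g_i^M$ if $2^{-j}=M^i$, and $P_jg=0$ for all other $j$.

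Let $G$ be a periodic primitive of $g$, fix $0\ne\chi\in C_c^\infty(\R^N)$, and set $u_R(x)=G(x_1)\chi(x/R)$. As $R\to\infty$, we have for $1\le\rho\le\infty$ and each $j$
\begin{align*}
R^{-N}\|\nabla u_R\|_{L^1}&\to\|\chi\|_{L^1}\|g\|_{L^1(\T)},\\
R^{-N/\rho}\|P_j\nabla u_R\|_{L^\rho}&\to\|\chi\|_{L^\rho}\|P_jg\|_{L^\rho(\T)}.
\end{align*}
Moreover, for $R\ge1$,
\[
\|P_j\nabla u_R\|_{L^\rho}\lesssim\min\{2^{-j}\|u_R\|_{L^\rho},2^j\|D^2u_R\|_{L^\rho}\}\le C(G)2^{-|j|}R^{N/\rho}.
\]
By Bernstein's inequalities and dominated convergence, \eqref{B} implies \eqref{mart} for the functions $g_i^M$ on $\T$. As $M\to\infty$, the image of the measure of $\T$ under $y\mapsto(My,\dots,M^ny)$ converges weakly to the measure of $\T^n$, as one checks on characters. So the norms with finite exponent converge, while $\|g_i^M\|_{L^\infty}\le\|g_i\|_{L^\infty}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t2}]
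Assume that \eqref{B} holds with $s_1=1$. Taking $w_i=1$ in \eqref{mart} gives $\frac1r\le\frac\theta q+\frac{1-\theta}2$. We suppose that equality holds and that $q\ne2$, and derive a contradiction. Fix an integer $K\ge p$ and let $L=\lceil6\log K\rceil$.

We first build a martingale that moves in small steps from $1$ to nearly $0$ or $2$. Given an integer $m\ge4$, put $a=m^{-1/2}$ and define trigonometric polynomials by
\[
Y_0=1,\qquad W_i=Y_i(2-Y_i),\qquad Y_i=Y_{i-1}+aW_{i-1}\cos t_i .
\]
Since $a\le1/2$, induction gives $0\le Y_i\le2$ and $0\le W_i\le1$. Also $\E Y_i=1$, and
\[
W_i=W_{i-1}\bigl(H_i^2-a^2\cos^2t_i\bigr),\qquad H_i=1+a(1-Y_{i-1})\cos t_i\in[\tfrac12,\tfrac32].
\]
Integrating in $t_i$ we find $\E W_i=\E W_{i-1}-\frac{a^2}2\E W_{i-1}^2$, so $\E W_i\ge1/2$ for $i\le m$. Next, $(H_i^2-a^2\cos^2t_i)^{1/2}\le H_i-\frac13a^2\cos^2t_i$, so
\[
\E W_i\le\E W_i^{1/2}\le(1-a^2/6)^i,\qquad\text{and in particular}\qquad\E W_{mL}\le1/K.
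\]
Let $Z=Y_{mL}$. From $0\le Z\le2$, $\E Z=1$ and $(Z/2)^{p-1}\ge1-p(1-Z/2)$, we get
\begin{equation}\label{Z}
\|Z\|_{L^{p_1}}\le2^{1/p_1'},\qquad\E Z^p\ge2^{p-1}\Bigl(1-\frac p{2K}\Bigr).
\end{equation}

Carry out this construction $K$ times, on successive disjoint blocks of variables, with parameters $m_1,\dots,m_K$. Denote the resulting functions by $W_{k,i}$ and $Z_k$. The functions
\[
g_{k,i}=Z_1\cdots Z_{k-1}\,m_k^{-1/2}W_{k,i-1}\cos t_{k,i},\qquad1\le k\le K,\quad1\le i\le m_kL,
\]
in lexicographic order, have the form required in Lemma \ref{transfer}. Their sum is $Z_1\cdots Z_K-1$, whose $L^1$ norm is at most $2$. By independence and \eqref{Z}, uniformly in $K$,
\[
\|g_{k,i}\|_{L^{p_1}}\le2^{k/p_1'}m_k^{-1/2}\ \text{ for all }i,\qquad\|g_{k,i}\|_{L^p}\gtrsim2^{k/p'}m_k^{-1/2}\ \text{ for }i\le m_k.
\]
Put $\beta_k=2^{k/p_1'}m_k^{1/q-1/2}$. Since $\frac1r-\frac12=\theta(\frac1q-\frac12)$ and $\frac1{p'}=\frac\theta{p_1'}$, inequality \eqref{mart} yields
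\[
\bigl\|(\beta_k^\theta)_{1\le k\le K}\bigr\|_{\ell^r}\lesssim L^{\theta/q}\bigl\|(\beta_k)_{1\le k\le K}\bigr\|_{\ell^q}^\theta.
\]
Because $q\ne2$, we can choose $m_k=\lceil A2^{-k/\omega}\rceil$, where $\omega=p_1'(\frac1q-\frac12)$ and $A$ is so large that all $m_k\ge4$. Then $\beta_k\simeq A^{1/q-1/2}$ for every $k$, and we obtain $K^{(1-\theta)/2}\lesssim(\log K)^{\theta/q}$. This is false for large $K$.
\end{proof}

\end{document}
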